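\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\age}{\mathcal{A}}
\newcommand{\alg}{\K.\mathcal{A}}
\newcommand{\mon}{\mathcal{M}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Relational structures with polynomial growth]
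{Relational structures with polynomial growth:\\
finite generation of the age algebra and quasi-polynomiality of the profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{profile} of a relational structure $R$ enumerates its finite
substructures by size, up to isomorphism; it is the Hilbert function of
Cameron's \emph{age algebra} of $R$. Pouzet and Thi\'ery determined when this
algebra is finitely generated, assuming that $R$ has a finite monomorphic
decomposition, and asked for a criterion valid in general.

We give such a criterion. The age algebra of an arbitrary relational structure
is finitely generated if and only if the kernel is finite, the profile is
polynomially bounded, and adding one point to a restriction never changes the
degree of growth of its profile. We also prove their conjecture that a
polynomially bounded profile is eventually a quasi-polynomial when the kernel is
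finite. Both results follow from a structure theorem, and both hold for
hereditary equivalence relations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a relational structure on a set $E$. Its \emph{profile}
$\varphi_R(n)$ is the number of isomorphism types of $n$-element restrictions of
$R$. In~\cite{Cameron}, Cameron made these types into a basis of a graded
commutative algebra over a field $\K$ of characteristic $0$, the \emph{age
algebra} $\alg(R)$. One would like to know when this algebra is finitely
generated, and whether the regularity which finite generation imposes on the
profile persists without it.

The \emph{kernel} of $R$ is the set of points whose removal makes some type
disappear. We define the \emph{dimension} of $R$ by
\[
 \dim R:=\limsup_{n\to\infty}\frac{\log\Phi_R(n)}{\log n},
 \qquad\text{where }\Phi_R(n):=\sum_{j\le n}\varphi_R(j).
\]
A profile which grows like $n^{k-1}$ thus gives dimension $k$. For
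$H\subseteq E$, we write $\dim H$ for the dimension of the restriction of $R$ to
$H$. We are concerned with five conditions:
\begin{itemize}
\item[(BP)] $\varphi_R$ is polynomially bounded, that is $\dim R<\infty$;
\item[(QP)] $\varphi_R$ is eventually a quasi-polynomial;
\item[(FG)] $\alg(R)$ is finitely generated;
\item[(FK)] the kernel of $R$ is finite;
\item[(SD)] the dimension is stable: $\dim(H\cup\{x\})=\dim H$ for all
 $H\subseteq E$ and $x\in E$.
\end{itemize}

The implications (FG) $\Rightarrow$ (QP) $\Rightarrow$ (BP) are standard. Pouzet
asked whether (BP) and (FK) imply (QP), or at least an estimate
$\varphi_R(n)\sim cn^{k-1}$~\cite[\S2.3]{Survey}; Pouzet and Thi\'ery conjectured
that they do~\cite[Conjecture~1.3]{PT1}. The following was known.
\begin{itemize}
\item Under (BP) and (FK), the profile lies between two positive multiples of a
 power of $n$. If the signature is bounded, (BP) implies (FK). Both facts are
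 due to Pouzet~\cite[\S2.2.2]{Survey}.
\item The conjecture holds for graphs~\cite{BBSS}, tournaments~\cite{BP},
 ordered structures of finite signature~\cite{OP}, and structures with a finite
 monomorphic decomposition~\cite{PT1}.
\item For a structure with a finite monomorphic decomposition, (FG) holds if and
 only if the minimal decomposition is \emph{hereditary minimal}, meaning that it
 stays minimal on every union of infinite parts. This is the main theorem
 of~\cite{PT2}, where the general case is posed as a problem.
\item For homogeneous structures, that is for orbit algebras of permutation
 groups, (BP) implies (FG), by the classification of Falque and
 Thi\'ery~\cite{FT}.
\end{itemize}

We solve the problem and prove the conjecture.

\begin{maintheorem}\label{thm.A}
A relational structure satisfies \textup{(FG)} if and only if it satisfies
\textup{(BP)}, \textup{(FK)} and \textup{(SD)}.
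\end{maintheorem}

\begin{maintheorem}\label{thm.B}
A relational structure which satisfies \textup{(BP)} and \textup{(FK)} satisfies
\textup{(QP)}. If it is infinite, then $\varphi_R(n)\sim cn^{\dim R-1}$ for some
$c>0$.
\end{maintheorem}

Condition (SD) can be replaced by a test on finitely many explicit restrictions,
which generalizes hereditary minimality (Theorem~\ref{thm.fg}). For graphs it
amounts to excluding two induced subgraphs (Theorem~\ref{thm.graphs}). Combined
with two results from~\cite{Survey,PT1}, Theorem~\ref{thm.B} extends to all
hereditary classes of finite signature (Corollary~\ref{cor.classes}). Our proofs
only count copies of types and never manipulate isomorphisms. Theorems
\ref{thm.A} and~\ref{thm.B} therefore hold for hereditary equivalence relations,
an extension which is also asked for in~\cite{PT2}.

Section~\ref{sec.prelim} sets up this framework. In Section~\ref{sec.frames} we
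show that, under (BP) and (FK), the age is carried by a \emph{frame}: the kernel
together with a sequence of finite columns whose order has no influence on
types. In Section~\ref{sec.cells} we show that finite subsets of a frame factor
uniquely into \emph{cells} of finitely many kinds, and that large types are the
orbits of a finite group permuting these kinds. Cells take over the role of the
infinite monomorphic parts. Theorem~\ref{thm.B} is proved in
Section~\ref{sec.qp} and Theorem~\ref{thm.A} in Section~\ref{sec.fg}. An
appendix collects examples.

We do not address the Cohen-Macaulay problem of~\cite{PT2}, which now takes the
following form.

\begin{problem}
Among the structures satisfying (BP), (FK) and (SD), which ones have a
Cohen-Macaulay age algebra?
\end{problem}

\section{On hereditary equivalences and their age algebras}\label{sec.prelim}

\subsection{Types and counting functions}

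Consider an equivalence relation on the finite subsets of a set $E$ for which
equivalent sets have the same size. Its classes are called \emph{types}. The
type of $A$ is $\tau(A)$, the members of a type $\sigma$ are its \emph{copies},
and $|\sigma|$ is their size. Let $N_\sigma(A)$ be the number of copies of
$\sigma$ contained in $A$. The relation is \emph{hereditary}~\cite{PR} if
$N_\sigma(A)$ depends only on $\sigma$ and $\tau(A)$.

From now on, a \emph{structure} $R$ is a set $E$ with a hereditary equivalence
having finitely many types of each size. Every relational structure with finite
profile defines one. Nothing is lost in Theorems~\ref{thm.A} and~\ref{thm.B},
since (BP) and (FG) both fail when the profile takes an infinite value.

The \emph{age} $\age(R)$ is the set of types, and we also regard $N_\sigma$ as a
function on it. The age is ordered by $\sigma\le\rho$ if $N_\sigma(\rho)>0$. Two
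types on which all the $N_\sigma$ agree are equal. Profile, kernel and dimension
are defined as above. A subset $H$ of $E$ is again a structure, and $\age(H)$ is
an initial segment of $\age(R)$.

For graphs, the next statement is Kocay's lemma~\cite{Kocay}.

\begin{lemma}\label{lem.product}
The number $c_{\sigma,\rho}(A)$ of pairs $(B,C)$ of types $(\sigma,\rho)$ with
$B\cup C=A$ depends only on $\tau(A)$, and
\[
 N_\sigma N_\rho=\sum_{|\upsilon|\le|\sigma|+|\rho|}
 c_{\sigma,\rho}(\upsilon)\,N_\upsilon .
\]
\end{lemma}
\begin{proof}
We have $N_\sigma(A)N_\rho(A)=\sum_{A'\subseteq A}c_{\sigma,\rho}(A')$. The first
assertion follows by induction on $|A|$, and the formula follows from it.
\end{proof}

Identify each type with its characteristic function on the finite subsets of
$E$. By Lemma~\ref{lem.product}, the $\K$-span of the types is closed under the
product $(fg)(A):=\sum_{B\subseteq A}f(B)g(A\setminus B)$. This is the age
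algebra $\alg(R)$. (The functions $N_\sigma$, in contrast, are always multiplied
pointwise.) Restriction of functions is a surjective morphism
$\alg(R)\to\alg(H)$, which is bijective if the ages coincide.

If $E$ is infinite, the profile is non-decreasing. Indeed, multiplication by the
sum of all singletons is injective, because the inclusion matrix of the
$n$-subsets in the $(n+1)$-subsets of a $(2n+1)$-set is
invertible~\cite{Kantor}.

\begin{lemma}\label{lem.trdeg}
The restrictions of the functions $N_\sigma$ to a nonempty subset of $\age(R)$
span a $\Q$-algebra in which every algebraically independent family has at most
$\dim R$ elements.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_k$ be algebraically independent linear combinations of the
$N_\sigma$ with $|\sigma|\le c$. By Lemma~\ref{lem.product}, their monomials of
degree at most $n$ lie in the span of the $N_\upsilon$ with $|\upsilon|\le cn$.
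Hence $\binom{n+k}{k}\le\Phi_R(cn)$ for all $n$.
\end{proof}

\subsection{Structures with a finite kernel}

For relational structures the following lemma belongs to Pouzet's theory of the
kernel (see~\cite{Survey}). We give a proof which only uses heredity.

\begin{lemma}\label{lem.kernel}
Let $R$ be infinite with finite kernel $F$. There is a type $\sigma_0$ with
$|\sigma_0|>|F|$ all of whose copies contain $F$. Every type $\sigma\ge\sigma_0$
has infinitely many copies which pairwise intersect exactly in $F$.
\end{lemma}
\begin{proof}
Each $x\in F$ lies in all the copies of some type; take for $\sigma_0$ a large
enough upper bound of these types. It remains to show that every finite set
$U\subseteq E\setminus F$ is avoided by a copy of every type.

Suppose that $U$ meets all the copies of some $\sigma$, with $|U|$ as small as
possible, and pick $x\in U$. The intersection $T$ of all the copies of $\sigma$
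is contained in $F$. Choose a finite set $C$ such that the copies of $\sigma$
inside $C$ already have intersection $T$. By minimality, $\tau(C)$ has a copy
$C'$ avoiding $U\setminus\{x\}$. All the copies of $\sigma$ inside $C'$ contain
$T\cup\{x\}$. So $C$ has $|T|$ subsets of size $|C|-1$ containing no copy of
$\sigma$, whereas $C'$ has at least $|T|+1$. This contradicts heredity.
\end{proof}

\section{Frames}\label{sec.frames}

Let $F$ and $V\ne\emptyset$ be finite sets. The nonempty subsets of $V$ are
called \emph{letters}; they form an alphabet $\Sigma$. The \emph{weight} of a
letter $a$ is its size $|a|$, and weights add up in a word. The sets
$V\times\{i\}$ are the \emph{columns} of $F\sqcup(V\times\N)$. The \emph{code} of
a finite subset $A$ is the pair $(A\cap F,w)$, where the word $w\in\Sigma^*$
lists the nonempty traces of $A$ on the columns, in increasing order. The
\emph{content} $d(A)\in\N^\Sigma$ records how many times each letter occurs in
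$w$.

\begin{definition}
A \emph{frame} is a structure on a set $F\sqcup(V\times\N)$ such that:
\begin{itemize}
\item[(F1)] the type of a finite set $A$ depends only on $A\cap F$ and $d(A)$;
\item[(F2)] there is a type $\sigma_0$ all of whose copies contain $F$.
\end{itemize}
A \emph{frame of $R$} is a restriction of $R$ which has the same age as $R$ and
which, suitably indexed, is a frame.
\end{definition}

\begin{theorem}\label{thm.frame}
Every infinite structure satisfying \textup{(BP)} and \textup{(FK)} has a frame.
\end{theorem}

Pouzet showed that the age of such a relational structure is that of an
\emph{almost multichainable} structure~\cite[\S2.4]{Survey}; there, the type of
a set depends only on its code. The new point is that the order of the letters
is irrelevant. This is weaker than cellularity in the sense of
Schmerl~\cite{Schmerl}, as permutations of the columns need not be automorphisms
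(Example~\ref{ex.ordered}).

\subsection{Counting functions on words}

A \emph{word model} of $R$ is a map $(F',w)\mapsto\tau(F',w)$ from codes to
$\age(R)$ with the following property: each finite
$A\subseteq F\sqcup(V\times\N)$ admits an injection into $E$ which sends every
subset of $A$, of code $(F',w)$ say, to a copy of $\tau(F',w)$. The \emph{age} of
the model is the image of this map. We write $N_\sigma(F',w)$ for
$N_\sigma(\tau(F',w))$.

We use a variant of the Magnus expansion. In the algebra
$\Q\langle\!\langle\Sigma\rangle\!\rangle$ of noncommutative power series, graded
by weight, put
\[
 \hat a:=1+\sum_{\emptyset\ne b\subseteq a}b
 \qquad\text{and}\qquad
 \hat w:=\hat a_1\cdots\hat a_r\quad\text{for }w=a_1\cdots a_r .
\]
The coefficient of a word $u$ in $\hat w$ is the number of subsets with word $u$
in a set with word $w$. Let $\lambda_{\sigma,F'}$ be the linear form which adds up
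the coefficients of the words $u$ such that $\tau(F',u)=\sigma$. These words all
have weight $|\sigma|-|F'|$, and
\begin{equation}\label{eq.count}
 N_\sigma(F',w)=\sum_{F''\subseteq F'}\lambda_{\sigma,F''}(\hat w).
\end{equation}
Let $\Gamma$ be the group generated by the series $\hat a$. Let $\mathcal P$ be the
algebra of functions $\Gamma\to\Q$ generated by the coefficients of words; it is
stable under left and right translations.

\begin{lemma}\label{lem.poly}
For $f\in\mathcal P$ and $\gamma_1,\dots,\gamma_r\in\Gamma$, the value
$f(\gamma_1^{i_1}\cdots\gamma_r^{i_r})$ is a polynomial function of
$(i_1,\dots,i_r)\in\Z^r$. If $f$ vanishes on all the $\hat w$, then $f=0$. The
algebra $\mathcal P$ is a domain.
\end{lemma}
\begin{proof}
In $\gamma^i=\sum_j\binom ij(\gamma-1)^j$, only finitely many terms contribute in
each weight. This gives the first assertion. The second follows, since a
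polynomial vanishing on $\N^r$ is zero. Finally, if $f(\alpha)\neq0$ and
$f'(\beta)\neq0$, then $f(\alpha^i\beta^j)$ and $f'(\alpha^i\beta^j)$ are nonzero
polynomials, and so is their product.
\end{proof}

For $F'\subseteq F$, let $\mathcal O_{F'}$ be the algebra spanned by the functions
$w\mapsto N_\sigma(F',w)$. By~\eqref{eq.count} and Lemma~\ref{lem.poly}, it embeds
in $\mathcal P$. It is thus a domain, of transcendence degree at most $\dim R$ by
Lemma~\ref{lem.trdeg}.

\subsection{Polynomial growth forces commutation}

\begin{proposition}\label{prop.commute}
In a word model of a structure satisfying \textup{(BP)}, the type $\tau(F',w)$ is
unchanged when the letters of $w$ are permuted.
\end{proposition}
\begin{proof}
Let $I$ be the set of series $y$ such that $\lambda_{\sigma,F'}(uyu')=0$ for all
$\sigma$, all $F'$ and all words $u,u'$. It is a two-sided ideal. Since the forms
are homogeneous, a series lies in $I$ if and only if all its homogeneous
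components do. The proposition states that $ab-ba\in I$ for all letters $a,b$.

\smallskip
\noindent\textbf{Claim 1.} There is $c\ge1$ such that $\gamma-1\in I$ whenever
$\gamma\in\Gamma$ and all the terms of $\gamma-1$ have weight greater than $c$.

For each $F'$, choose a transcendence basis of $\mathcal O_{F'}$ among the
functions $N_\sigma(F',\cdot)$, and let $c$ bound the sizes of all the types used.
Take $f\in\mathcal O_{F'}$. It satisfies a relation $\sum_{j\le s}q_jf^j=0$, where
the $q_j$ are polynomials in the basis and $q_s\ne0$. For $\alpha,\beta\in\Gamma$
and $\gamma$ as in the claim, $q_j(\alpha\gamma^i\beta)=q_j(\alpha\beta)$ for all
$i$. If $q_s(\alpha\beta)\neq0$, the polynomial $i\mapsto f(\alpha\gamma^i\beta)$
therefore takes finitely many values, and is constant. Thus
\[
 q_s(\alpha\beta)\,\bigl(f(\alpha\gamma\beta)-f(\alpha\beta)\bigr)=0
 \qquad\text{for all }\alpha,\beta\in\Gamma .
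\]
As functions of $\alpha$, both factors lie in the domain $\mathcal P$, and the
first is not zero. So the second vanishes. M\"obius inversion
in~\eqref{eq.count} now gives $\lambda_{\sigma,F'}(\alpha(\gamma-1)\beta)=0$ for
all $\sigma,F',\alpha,\beta$. By induction on its size, every letter is a linear
combination of elements of $\Gamma$; hence so is every word. This proves Claim~1.

\smallskip
Suppose now that $ab-ba\notin I$, with $|a|\le|b|$. Choose such a pair with $|b|$
minimal, and then with $|a|$ minimal. Write $\ad(y):=ay-ya$.

\smallskip
\noindent\textbf{Claim 2.} $\ad^c(b)\in I$.

Put $\gamma_0:=\hat b$ and
$\gamma_{j+1}:=\hat a\gamma_j\hat a^{-1}\gamma_j^{-1}$, so that
\begin{equation}\label{eq.comm}
 \gamma_{j+1}-1=(\hat a\gamma_j-\gamma_j\hat a)\,\hat a^{-1}\gamma_j^{-1}.
\end{equation}
By induction, the terms of $\gamma_j-1$ have weight greater than $j$. Hence
$\gamma_c-1\in I$.

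Let us compute modulo $I$. By the choice of the pair, a letter $a'\subsetneq a$
commutes with all the letters contained in $a$ or in $b$, and a letter
$b'\subsetneq b$ commutes with $a$. The first fact gives
$\hat a\gamma_j-\gamma_j\hat a\equiv\ad(\gamma_j)$, and the second gives
$\ad(\gamma_0)\equiv\ad(b)$. By~\eqref{eq.comm} and induction, for $j\ge1$,
\[
 \gamma_j-1\equiv\ad^j(b)+(\text{terms of weight greater than }j|a|+|b|).
\]
Take $j=c$ and extract the component of weight $c|a|+|b|$. This proves Claim~2.

\smallskip
Fix $\sigma,F',u,u'$ and $n\ge2c$. By Claim~2, the sequence
\[
 \lambda_{\sigma,F'}(u\,a^i\,b\,a^{n-i}\,u'),\qquad 0\le i\le n,
\]
has vanishing $c$-th differences, so it is a polynomial in $i$ of degree less than
$c$. Its values are $0$ or $1$, and one of them is taken more than $c$ times. The
sequence is therefore constant. As $\sigma$ is arbitrary, we get
\[
 \tau(F',ua^i\,ab\,a^ju')=\tau(F',ua^i\,ba\,a^ju')
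 \qquad\text{whenever }i+j\ge2c .
\]
Applying any $N_\sigma$ to the two sides gives two polynomials in $(i,j)$. They
agree for $i+j\geq 2c$, hence also at $(0,0)$. So
$\tau(F',uabu')=\tau(F',ubau')$ for all $F',u,u'$, which contradicts
$ab-ba\notin I$.
\end{proof}

In such a model, and in any frame, we may thus write $\tau(F',d)$ and
$N_\sigma(F',d)$ for $d\in\N^\Sigma$. By~\eqref{eq.count} and the binomial
expansion, \emph{$N_\sigma(F',d)$ is a polynomial in $d$ of degree at most
$|\sigma|$}.

\subsection{Existence of a frame}

\begin{proof}[Proof of Theorem~\ref{thm.frame}]
We first construct word models by Ramsey's theorem and compactness, as is usual
for multichainability. Let $F$ be the kernel and $\sigma_0$ be as in
Lemma~\ref{lem.kernel}. The age is countable and directed, so it has a cofinal
sequence $\sigma_0\le\sigma_1\le\cdots$. Put
$V_j:=\{1,\dots,|\sigma_j|-|F|\}$. For each $j$, Lemma~\ref{lem.kernel} provides
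an injection
\[
 \iota_j:F\sqcup(V_j\times\N)\to E,
\]
equal to the identity on $F$, which sends each $F\cup(V_j\times\{i\})$ to a copy
of $\sigma_j$. Numbering each column suitably, we arrange that
$F\cup(V_l\times\{i\})$ is sent to a copy of $\sigma_l$ for all $l\le j$. By
Ramsey's theorem we may discard columns so that, for $|A|\le j$, the type of
$\iota_j(A)$ is a function $\tau_j$ of the code of $A$.

On a given code, $\tau_j$ is defined for large $j$ and has finitely many possible
values. Along a diagonal subsequence, $\tau_j$ is eventually constant on every
code. The limit, restricted to the codes over $V_l$, is a word model $M_l$ whose
age is an initial segment containing $\sigma_l$.

The algebra $\mathcal O_F$ of $M_l$ is a quotient of that of $M_{l+1}$, by
restriction. If some $\sigma$ is in the age of $M_{l+1}$ but not in that of $M_l$,
then $N_\sigma(F,\cdot)$ is a nonzero function with zero restriction. Both
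algebras being domains, the transcendence degree then increases strictly from
$M_l$ to $M_{l+1}$. This happens at most $\dim R$ times. So the ages stabilize,
and we can fix $l$ such that $M_l$ has age $\age(R)$.

It remains to find $M_l$ inside $R$. We use Proposition~\ref{prop.commute}. For
each $F',F''\subseteq F$, the polynomials $N_\sigma(F',d)-N_\sigma(F'',d')$
generate an ideal of $\Q[d,d']$, and finitely many of them suffice. Hence there is
$s$ such that every type of $R$ is determined by the values of the $N_\sigma$ with
$|\sigma|\le s$. Choose $j\ge\max(l,s)$ such that $\tau_j$ agrees with $M_l$ on
the codes over $V_l$ of sets of size at most $s$. Let
$A\subseteq F\sqcup(V_l\times\N)$ be any finite set. The $N_\sigma$ with
$|\sigma|\le s$ agree on $\tau(\iota_j(A))$ and on the type which $M_l$ assigns to
$A$, so these two types are equal. Thus $\iota_j(F\sqcup(V_l\times\N))$ is a frame
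of $R$.
\end{proof}

\section{Decomposition into cells}\label{sec.cells}

In this section $M$ is a frame on $F\sqcup(V\times\N)$. Two contents $d,d'$ are
\emph{interchangeable} if $\tau(F,d+k)=\tau(F,d'+k)$ for all $k\in\N^\Sigma$. This
is an analogue, for sets, of the equivalence on points by which Oudrar and Pouzet
describe monomorphic parts (see~\cite[\S1.1]{PT2}). It is a congruence on
$\N^\Sigma$; let $\mon$ be the quotient monoid.

The \emph{class} $[B]\in\mon$ of a finite set $B\subseteq V\times\N$ is the image
of $d(B)$. It is the sum of the classes of the traces of $B$ on the columns. Its
\emph{weight} is $|[B]|:=|B|$. A \emph{cell} is a nonzero element of $\mon$ which
is not a sum of two nonzero elements. Each cell $p$ is the class of some letter
$a_p$. The set $X$ of cells is thus finite, and it generates $\mon$ by induction on
the weight.

\begin{theorem}\label{thm.cells}
Let $M$ be a frame and $X$ be its set of cells.
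\begin{enumerate}[(i)]
\item The type of $F'\cup B$, for $F'\subseteq F$ and $B\subseteq V\times\N$,
 depends only on $F'$ and $m:=[B]$. We denote it by $\tau(F',m)$.
\item The monoid $\mon$ is free: $\mon=\N^X$.
\item The polynomial $S_m:=\sum_{C\subseteq B}t^{[C]}\in\Z[t_p:p\in X]$ depends
 only on $m=[B]$, and $S_m=\prod_pS_p^{m_p}$. The relation ``$q\le p$ if $t_q$ is
 a monomial of $S_p$'' is an order on $X$. We have $S_p=t_p+u_p$, where $u_p$ is
 a polynomial in the $t_q$, $q<p$, with constant term $1$.
\item There are an integer $\kappa\ge1$ and a group $G$ of permutations of $X$,
 preserving order and weights, with the following property. Call $m$
 \emph{large} if $m_p\ge\kappa$ for all maximal $p\in X$. If $m$ is large, then
 \[
  \tau(F',m')=\tau(F,m)\iff F'=F\text{ and }m'\in Gm .
 \]
\end{enumerate}
In particular, $\dim M=|X|$.
\end{theorem}

The last assertion follows by counting: (i) and (ii) give $\dim M\le|X|$, and (iv)
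gives the reverse inequality.

\subsection{The monoid of classes}

Call $\delta\in\Q^\Sigma$ a \emph{period} if all the polynomials
$N_\sigma(F,\cdot)$ are invariant under translation by $\delta$. Periods form a
vector space, and $d,d'$ are interchangeable if and only if $d-d'$ is a period.
So $\mon$ embeds in the quotient $L$ of $\Z^\Sigma$ by the integral periods, which
is a free abelian group. The $N_\sigma(F,\cdot)$ descend to polynomial functions
on $L\otimes\Q$, \emph{where they have no common nonzero period}.

\begin{proof}[Proof of Theorem~\ref{thm.cells} (i)]
Fix $F'$, a type $\sigma$ and an integral period $\delta$. Deleting
$|F\setminus F'|$ points from a finite subset of $M$ produces at most $C$ types,
where $C$ does not depend on the subset, by (F1). Take $d$ with coordinates so
large that $d+j\delta\in\N^\Sigma$ for $0\le j\le C|\sigma|$. For these $j$ we have
$\tau(F,d+j\delta)=\tau(F,d)$. By heredity, there are at most $C$ distinct types
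among the $\tau(F',d+j\delta)$. The polynomial $j\mapsto N_\sigma(F',d+j\delta)$,
of degree at most $|\sigma|$, thus takes some value more than $|\sigma|$ times,
and is constant. Hence $N_\sigma(F',d+\delta)=N_\sigma(F',d)$ for all $d$ with
large coordinates, and therefore identically.
\end{proof}

Call a type \emph{anchored} if it is above $\sigma_0$; its copies then contain $F$.
Deleting a point $v$ from a column with trace $a$ adds
$[a\setminus\{v\}]-[a]\in L$ to the class of a set. These elements of $L$ are the
\emph{moves}; they form a finite set $\Omega$. For $\mu\in\Omega$, let
$\ell_\mu(d)$ be the number of points of a set of content $d$ whose deletion
produces the move $\mu$. This is a nonzero linear form in $d$.

\begin{lemma}\label{lem.descent}
The forms $\ell_\mu$ descend to $L$.
\end{lemma}
\begin{proof}
Let $\delta$ be an integral period. If $\mu\ne\mu'$, some polynomial
$N_\sigma(F,\cdot+\mu)-N_\sigma(F,\cdot+\mu')$ is nonzero. We can therefore choose
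$d$, of class $m$ and with large coordinates, such that $d+\delta\in\N^\Sigma$ and
the types $\tau(F,m+\mu)$, $\mu\in\Omega$, are anchored and pairwise distinct. The
number of copies of $\tau(F,m+\mu)$ is then $\ell_\mu(d)$ in $\tau(F,d)$, and
$\ell_\mu(d+\delta)$ in $\tau(F,d+\delta)$. These two types are equal, so
$\ell_\mu(\delta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cells} (ii) and (iii)]
On the monoid algebra $\Q[\mon]$, with basis $(t^m)$, define a linear operator by
$\partial t^m:=\sum_\mu\ell_\mu(m)t^{m+\mu}$. If $[B]=m$, then
$\partial t^m=\sum_{x\in B}t^{[B\setminus\{x\}]}$. Hence
\begin{equation}\label{eq.exp}
 \sum_{C\subseteq B}t^{[C]}=\sum_{j\ge0}\frac{\partial^jt^m}{j!}=:S_m
\end{equation}
depends only on $m$. Placing two sets in disjoint columns shows that
$S_{m+m'}=S_mS_{m'}$. The constant term of $S_m$ is $1$, and all its terms other
than $t^m$ have weight less than $|m|$.

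Let $p$ be a cell, and $\nu_p(m)$ be the coefficient of $t^p$ in $S_m$. Since $p$
has no nontrivial decomposition, $\nu_p$ is additive. Moreover $\nu_p(p)=1$, and
$\nu_p(q)=0$ for every other cell $q$ with $|q|\le|p|$. The matrix $(\nu_p(q))$ is
thus unitriangular, and the cells are linearly independent. So $\mon=\N^X$ and
$L=\Z^X$.

We have $q\le p$ if and only if some set of class $p$, or equivalently every such
set, has a subset of class $q$. This relation is reflexive and transitive, and it
is antisymmetric by weight. Finally, if $r_q>0$, a set of class $r$ has a subset
of class $q$, because $\nu_q(r)>0$. So only the variables $t_q$ with $q\le p$
occur in $S_p$, and (iii) follows.
\end{proof}

We can now describe the moves. Let $\mu\in\Omega$ and let $p$ be a cell with
$\ell_\mu(p)\ne0$. Then $p+\mu\in\N^X$ has weight $|p|-1$, so the $p$-coordinate
of $\mu$ is $-1$ and is its only negative coordinate. Thus $p=:p(\mu)$ is
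determined by $\mu$, and
\begin{equation}\label{eq.ell}
 \ell_\mu(m)=c_\mu\,m_{p(\mu)}\qquad\text{with }c_\mu>0 .
\end{equation}
Every cell is of the form $p(\mu)$. By induction on the weight of the cells,
$\Omega$ generates the group $\Z^X$.

\subsection{Generic types}

Let $G$ be the group of the permutations $g$ of $X$ such that
$\tau(F,gm)=\tau(F,m)$ and $gS_m=S_{gm}$ for all $m\in\N^X$. It preserves weights
and order. A subset of $\N^X$ is \emph{thin} if some nonzero polynomial vanishes
on it. A finite union of thin sets is thin.

\begin{lemma}\label{lem.generic}
For all $m$ outside a thin set, $\tau(F',m')=\tau(F,m)$ implies $F'=F$ and
$m'\in Gm$.
\end{lemma}
\begin{proof}
Outside a thin set, the coordinates of $m$ are positive and the types
$\tau(F,m+\mu)$, $\mu\in\Omega$, are anchored and pairwise distinct. We consider
only such $m$. Suppose that $\tau(F',m')=\tau(F,m)$. This type is anchored, so
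$F'=F$. Exactly $|\Omega|$ anchored types arise from it by deleting one point, and
each has the form $\tau(F,m'+\mu')$ with $\mu'\in\Omega$. Comparing the numbers of
copies, we obtain a permutation $\pi$ of $\Omega$ such that
\begin{equation}\label{eq.pi}
 \tau(F,m'+\pi\mu)=\tau(F,m+\mu)
 \quad\text{and}\quad
 \ell_{\pi\mu}(m')=\ell_\mu(m)\qquad(\mu\in\Omega).
\end{equation}
By~\eqref{eq.ell}, this forces $m'=g_\pi m$, where $g_\pi$ is a rational matrix,
fixed once for each $\pi$, each row of which has a single nonzero entry, that
entry being positive.

Let $T_\pi$ be the set of those $m$ for which some $m'$ satisfies
$\tau(F,m')=\tau(F,m)$ and~\eqref{eq.pi}. We discard the $T_\pi$ which are thin.
It remains to prove that $g:=g_\pi$ lies in $G$ when $T_\pi$ is not thin. In that
case the following identities, valid on $T_\pi$, hold on all of $\Q^X$:
\begin{gather*}
 N_\sigma(F,gm)=N_\sigma(F,m),\qquad
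 N_\sigma(F,gm+\pi\mu)=N_\sigma(F,m+\mu),\\
 \ell_{\pi\mu}(gm)=\ell_\mu(m).
\end{gather*}
By the first, the null space of $g$ consists of periods, so $g$ is invertible. By
the first two, $N_\sigma(F,gm+\pi\mu)=N_\sigma(F,gm+g\mu)$. So $\pi\mu-g\mu$ is a
period, and $g\mu=\pi\mu$. As $\Omega$ generates $\Z^X$, the matrix $g$ is an
automorphism of $\Z^X$. Given the form of its rows, it is a permutation matrix.
The third identity now says that $g$ commutes with $\partial$, so $gS_m=S_{gm}$
by~\eqref{eq.exp}. With the first identity, this gives $g\in G$.
\end{proof}

\subsection{Large types}

A thin set can contain large vectors. The next lemma will show that they are not
exceptions. Let $X_{\max}$ be the set of maximal cells.

\begin{lemma}\label{lem.support}
Let $P$ be a nonzero polynomial function of degree $D$ on $\Q^X$. Let
$h\in\Q[t_p:p\in X]$ be nonzero and divisible by $\prod_{p\in X_{\max}}S_p^D$. Then
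$h$ has a monomial $t^r$ with $P(r)\ne0$.
\end{lemma}
\begin{proof}
Let $\theta$ be the family of operators $t_s\,\partial/\partial t_s$, $s\in X$. As
$P(\theta)t^r=P(r)t^r$, we must show that $P(\theta)h\ne0$. Below, $p$ ranges over
the maximal cells and $q$ over the others. By Theorem~\ref{thm.cells}~(iii), the
polynomials $y_q:=t_q$ and $z_p:=S_p=t_p+u_p(y)$ form a system of coordinates, in
which
\[
 \theta_p=z_p\partial_{z_p}-u_p\,\partial_{z_p},\qquad
 \theta_q=y_q\partial_{y_q}
   +y_q\sum_p\frac{\partial u_p}{\partial y_q}\,\partial_{z_p}.
\]
In both formulas, the first summand preserves the total degree in $z$, while the
second lowers it by one and is $\Q[y]$-linear. Let $h_0$ be the component of $h$ of
lowest degree in $z$, and $P_D$ be the top homogeneous part of $P$. The component
of $P(\theta)h$ of degree $\deg_zh_0-D$ in $z$ is then $Q(\partial_z)h_0$, where
$Q(\zeta):=P_D(\xi)\in\Q[y][\zeta]$ and
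\[
 \xi_p:=-u_p\zeta_p,\qquad
 \xi_q:=y_q\sum_p\frac{\partial u_p}{\partial y_q}\,\zeta_p .
\]

At the point $y=0$, $\zeta=(1,\dots,1)$, the Jacobian matrix of $\xi$ with respect
to $(\zeta,y)$ is triangular. Its diagonal entries are $-1$ for each $p$, and
$\sum_p\nu_q(p)$ for each $q$. The latter is positive, since $q$ lies below a
maximal cell. So the components of $\xi$ are algebraically independent, and $Q$ is
a nonzero form of degree $D$ in $\zeta$.

Over the ring $\Q[y]$, let $z^\alpha$ be the lexicographically largest monomial of
$h_0$ and $\zeta^\beta$ be the smallest monomial of $Q$. By the divisibility
assumption, $\alpha_p\ge D\ge\beta_p$ for all $p$. This pair of monomials gives a
nonzero contribution to the coefficient of $z^{\alpha-\beta}$ in
$Q(\partial_z)h_0$, and no other pair contributes. Hence $P(\theta)h\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cells} (iv)]
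Let $P$ be a polynomial of degree $D\ge1$ which vanishes on the thin set of
Lemma~\ref{lem.generic}. Fix $k\in\N^X$ with $P(k)\ne0$ and all coordinates at
least $D$, and put $\kappa:=\sum_pk_p$.

Let $m$ be large, and suppose that $\tau(F',m')=\tau(F,m)$. Every cell is below a
maximal one, so a set of class $m$ has a subset of class $k$. Hence
$\tau(F,k)\le\tau(F',m')$. By Lemma~\ref{lem.generic}, $F'=F$ and $t^{gk}$ occurs
in $S_{m'}$ for some $g\in G$. For $p$ maximal, the degree of $S_{m'}$ in $t_p$ is
$m'_p$; therefore $m'_p\ge D$. Since also $m_p\ge D$ and $G$ preserves $X_{\max}$,
the polynomial
\[
 h:=\sum_{g\in G}\,(S_{gm}-S_{gm'})
\]
is divisible by $\prod_{p\in X_{\max}}S_p^D$.

Let $r\in\N^X$ with $P(r)\ne0$. By Lemma~\ref{lem.generic}, the coefficient of
$t^r$ in $\sum_gS_{gm}=\sum_ggS_m$ is the number of copies of $\tau(F,r)$ in
$\tau(F,m)$, multiplied by the order of the stabilizer of $r$. The same holds for
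$m'$, so $t^r$ does not occur in $h$. By Lemma~\ref{lem.support}, $h=0$. The terms
of highest weight give $\sum_gt^{gm}=\sum_gt^{gm'}$, whence $m'\in Gm$. The
converse implication holds by the definition of $G$.
\end{proof}

\section{Quasi-polynomiality of the profile}\label{sec.qp}

Call a set $\mathcal C$ of types \emph{tame} if its generating series has the form
\[
 \sum_{\sigma\in\mathcal C}Z^{|\sigma|}
 =\frac{P(Z)}{(1-Z^{n_1})\cdots(1-Z^{n_k})}
\]
with $P$ a polynomial. Equivalently, the number of its members of size $n$ is
eventually a quasi-polynomial. The following strengthening of
Theorem~\ref{thm.B} lends itself to induction.

\begin{theorem}\label{thm.qp}
If $R$ satisfies \textup{(BP)} and \textup{(FK)}, then every initial segment of
$\age(R)$ is tame.
\end{theorem}
\begin{proof}
We may assume that $R$ is infinite and, by Theorem~\ref{thm.frame}, that it is a
frame. The map $(F',d)\mapsto\tau(F',d)$ from $2^F\times\N^\Sigma$ onto $\age(R)$
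preserves the order. By Dickson's lemma, the initial segments of $\age(R)$ satisfy
the descending chain condition. Suppose that $\mathcal C$ is a minimal one which
is not tame. It is infinite and, by inclusion-exclusion, it is not a finite union
of smaller initial segments.

The inverse image of $\mathcal C$ is an initial segment of $2^F\times\N^\Sigma$.
It is therefore a finite union of boxes
\[
 \{(F',d):F'\subseteq F_1,\ d\le b\},\qquad
 F_1\subseteq F,\quad b\in(\N\cup\{\infty\})^\Sigma .
\]
To a box, associate a subset $H$ of the frame made of $F_1$ and, for each letter
$a$, of $b_a$ traces equal to $a$, all in distinct columns. Then $\age(H)$ is the
initial segment generated by the image of the box. So $\mathcal C$ is the union of
these ages, and $\mathcal C=\age(H)$ for one of them. By (F1), the kernel of $H$
does not meet the traces $a$ with $b_a=\infty$, so it is finite.

Apply Theorems~\ref{thm.frame} and~\ref{thm.cells} to $H$, and let $F$, $X$, $G$,
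$\kappa$ now refer to a frame of $H$. Put
$\mathcal U:=\{\tau(F,m):m\text{ large}\}$. This is a nonempty final segment of
$\mathcal C$. Indeed, if $\tau(F',m')$ is above a member of $\mathcal U$, then by
(iv) we have $F'=F$ and $S_{m'}$ has a monomial with large exponent; by (iii), $m'$
is large. By minimality, $\mathcal C\setminus\mathcal U$ is tame.

The large vectors form the set $m_0+\N^X$, where
$m_0:=\kappa\sum_{p\in X_{\max}}p$ is fixed by $G$. By (iv) and Burnside's lemma,
the generating series of $\mathcal U$ is
\[
 \frac{Z^{|F|+|m_0|}}{|G|}\sum_{g\in G}\ \prod_{O\text{ cycle of }g}
 \frac1{1-Z^{\sum_{p\in O}|p|}} .
\]
So $\mathcal U$ is tame, and so is $\mathcal C$, a contradiction.
\end{proof}

Theorem~\ref{thm.B} follows. For its last assertion, note that the leading
coefficient of a non-decreasing quasi-polynomial is constant.

\begin{corollary}\label{cor.classes}
A relational structure of bounded signature which satisfies \textup{(BP)}
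satisfies \textup{(QP)}. A hereditary class of finite relational structures of a
fixed finite signature, counted up to isomorphism, is tame as soon as its counting
function is polynomially bounded.
\end{corollary}
\begin{proof}
A relational structure of bounded signature satisfying (BP) has a finite kernel
(Pouzet; see \cite[\S2.2.2]{Survey} and \cite[\S1.1]{PT1}). This gives the first
assertion. A hereditary class of finite signature with polynomially bounded
counting function is a finite union of ages~\cite[Theorem~0.1]{PT1}. All their
intersections are tame by Theorem~\ref{thm.qp}, and we conclude by
inclusion-exclusion.
\end{proof}

\section{Finite generation}\label{sec.fg}

In~\cite{PT2}, finite generation fails when two infinite monomorphic parts merge
under restriction. In general there is a second obstruction: a cell may fall
apart. We show it on an example, prove that there is no third obstruction, and
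then specialize to graphs.

\subsection{An example in which a cell falls apart}

\begin{example}\label{ex.apart}
Consider the hypergraph on $\{c\}\sqcup(\{0,1\}\times\N)$ with hyperedges
$\{c,(0,i),(1,i)\}$, $i\in\N$. It is a frame with $F=\{c\}$. It has two cells
$q<p$, the class of a point and the class of a full column, so its dimension is
$2$. Once $c$ is removed, a full column is interchangeable with two unrelated
points, and the dimension drops to $1$. The types containing a hyperedge span an
ideal $J$ with $J^2=0$, and the quotient has one type in each degree. If the age
algebra were finitely generated, $J$ would be a finite module over this quotient,
and the profile would be bounded. This is not the case.
\end{example}

\subsection{Combinatorial characterization}

Let $M$ be a frame and $Y$ be a nonempty initial segment of its poset $X$ of cells.
Let $M_Y$ be a subset of $V\times\N$ made of infinitely many traces $a_p$ for each
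$p\in Y$, all in distinct columns. By Theorem~\ref{thm.cells}~(iii), the classes
of its finite subsets are the elements of $\N^Y$. Thus
\[
 \age(M_Y)=\{\tau(\emptyset,m):m\in\N^Y\}\qquad\text{and}\qquad
 \dim M_Y\le|Y| .
\]
Write $\down p:=\{q\in X:q\le p\}$.

\begin{definition}
The frame $M$ is \emph{hereditary minimal} if $\dim M_Y=|Y|$ whenever
$Y=\down p\cup\down q$ for two cells $p$ and $q$, possibly equal.
\end{definition}

\begin{theorem}\label{thm.fg}
For an infinite structure $R$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\alg(R)$ is finitely generated;
\item $R$ satisfies \textup{(BP)}, \textup{(FK)} and \textup{(SD)};
\item $R$ has a hereditary minimal frame.
\end{enumerate}
In that case, every frame of $R$ is hereditary minimal.
\end{theorem}

This contains Theorem~\ref{thm.A}, which is trivial for finite structures. We prove
(a)~$\Rightarrow$~(b)~$\Rightarrow$~(c)~$\Rightarrow$~(a). The use of nilpotent
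ideals in the first implication comes from~\cite{PT2}.

\begin{proof}[Proof of (a) $\Rightarrow$ (b)]
Condition (BP) is clear. We use the following remark twice. Let $J$ be a nilpotent
homogeneous ideal of a finitely generated graded commutative algebra. Then the
finitely many nonzero $J^i/J^{i+1}$ are finite modules over the quotient by $J$.
So the cumulative Hilbert function of the algebra is at most a constant multiple
of that of the quotient.

\smallskip
\noindent\textbf{Condition (SD).} The algebra $\alg(H\cup\{x\})$ is a quotient of
$\alg(R)$, hence finitely generated. The functions which restrict to zero on $H$
are supported by sets containing $x$, so they form an ideal of square zero. Thus
$\Phi_H\le\Phi_{H\cup\{x\}}=O(\Phi_H)$.

\smallskip
\noindent\textbf{Condition (FK).} Let $\mathcal D$ be the set of types which have a
copy disjoint from any given finite set. It is an initial segment containing the
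empty type. Let $\Phi_{\mathcal D}(n)$ count its members of size at most $n$. The
other types span an ideal $J$, which is generated by finitely many of them. Some
finite set $U$ meets all the copies of these generators, and hence every set in
the support of an element of $J$. So $J^{|U|+1}=0$, and
$\Phi_R\le C\,\Phi_{\mathcal D}$ for some integer $C$.

Suppose that the kernel is infinite. Choose inductively finite sets
$A_1\subseteq A_2\subseteq\cdots$ and points $x_j\notin A_j$ of the kernel such
that every copy of $\tau(A_{j+1})$ contains $x_j$. We claim that the functions
$N_{\tau(A_j)}N_\sigma$, for $j\ge1$ and $\sigma\in\mathcal D$, are linearly
independent.

Consider a nontrivial relation $\sum_jN_{\tau(A_j)}f_j=0$, where each $f_j$ is a
combination of the $N_\sigma$, $\sigma\in\mathcal D$. Take the least $j$ for which
$f_j$ has a nonzero coefficient, and a type $\sigma$ of maximal size occurring in
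$f_j$. Let $B$ be a copy of $\sigma$ disjoint from $A_j\cup\{x_j\}$. For
$B'\subseteq B$, the set $A_j\cup B'$ avoids $x_j$, so it contains no copy of
$\tau(A_i)$ for $i>j$. Hence $f_j(A_j\cup B')=0$. Now
\[
 \sum_{B'\subseteq B}(-1)^{|B\setminus B'|}N_\rho(A_j\cup B')
\]
counts the copies of $\rho$ in $A_j\cup B$ which contain $B$. For
$|\rho|\le|\sigma|$, this is $1$ if $\rho=\sigma$ and $0$ otherwise. So the
coefficient of $N_\sigma$ in $f_j$ is zero. This contradiction proves the claim.

Put $k:=2C$. The claim and Lemma~\ref{lem.product} give, for all $n$,
\[
 2C\,\Phi_{\mathcal D}(n)\le\Phi_R(n+|A_k|)\le C\,\Phi_{\mathcal D}(n+|A_k|).
\]
So $\Phi_{\mathcal D}$ grows exponentially, contrary to (BP).
\end{proof}

\begin{proof}[Proof of (b) $\Rightarrow$ (c)]
By Theorem~\ref{thm.frame}, $R$ has a frame. Let $M$ be any frame of $R$, and $Y$
be a nonempty initial segment of $X$. Choose a finite set $B$ of large class, and
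choose $M_Y$ in other columns. The set $M_Y\cup B\cup F$ realizes all the types
$\tau(F,[B]+m)$ with $m\in\N^Y$. By Theorem~\ref{thm.cells}~(iv), each of them
comes from at most $|G|$ vectors $m$. Hence $\dim(M_Y\cup B\cup F)\ge|Y|$.
Applying (SD) finitely many times, we get $\dim M_Y=|Y|$.
\end{proof}

For the last implication, we first attach a type to each $Y$.

\begin{lemma}\label{lem.rho}
Let $M$ be a hereditary minimal frame and $Y$ be a nonempty initial segment of $X$,
with set of maximal elements $Y_{\max}$. There is $\kappa_Y\ge1$ such that
$m_Y:=\kappa_Y\sum_{p\in Y_{\max}}p$ is the only $m\in\N^Y$ with
$\tau(\emptyset,m)=\tau(\emptyset,m_Y)$.
\end{lemma}
\begin{proof}
Group the traces forming $M_Y$ into new columns, each containing one trace $a_p$
for every $p\in Y$. By Theorem~\ref{thm.cells}~(i), this makes $M_Y$ a frame with
empty finite part. Let $X'$ be its set of cells. Sets having the same class in $M$
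are interchangeable in $M_Y$. So there is a surjective, weight-preserving morphism
$\psi:\N^Y\to\N^{X'}$ which sends the old class of a set to its new class.

Let $p,q\in Y$ and $Y':=\down p\cup\down q$. For $m\in\N^{Y'}$, the type
$\tau(\emptyset,m)$ depends only on $\psi(m)$. Hence $\dim M_{Y'}$ is at most the
rank of the family $(\psi(s))_{s\in Y'}$. By hereditary minimality, this family is
linearly independent.

In particular, $\psi$ is injective on $Y$. Moreover, each $\psi(p)$ is a cell of
$M_Y$. Otherwise it would be a sum of cells of smaller weight. By
Theorem~\ref{thm.cells}~(iii) for $M_Y$, each of them is the new class of a proper
subset of a trace $a_p$. So $\psi(p)$ would be a combination of the $\psi(s)$ with
$s<p$, contrary to independence.

As $\psi$ is onto, it maps $Y$ bijectively to $X'$ and is an isomorphism. It
respects the orders, which are both defined by inclusion of sets. Now apply
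Theorem~\ref{thm.cells}~(iv) to $M_Y$, and call $\kappa_Y$ its constant. The vector
$m_Y$ is large, and it is fixed by every automorphism of the poset $Y$.
\end{proof}

\begin{proof}[Proof of (c) $\Rightarrow$ (a)]
We may assume that $R=M$ is a hereditary minimal frame. Put
$\rho_Y:=\tau(\emptyset,m_Y)$. We show that $\alg(M)$ is a finite module over the
subalgebra generated by these finitely many types.

Declare two finite subsets of $M$ equivalent if they have the same trace on $F$ and
the same class outside $F$. By Theorem~\ref{thm.cells}, this equivalence is
hereditary and refines that of $M$. Its age algebra $\mathcal B$ thus contains
$\alg(M)$. Let $o_m\in\mathcal B$ be the sum of the subsets of $V\times\N$ of class
$m$. For $x\in F$, let $\varepsilon_x\in\mathcal B$ be the singleton $\{x\}$. Then
$\varepsilon_x^2=0$, and the products $o_m\prod_{x\in F'}\varepsilon_x$ form a basis
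of $\mathcal B$.

We use a triangularity argument, as Cameron~\cite{Cameron} does for connected
components. Write $\|m\|:=\sum_pm_p$ and $m!:=\prod_pm_p!$. Represent a class $m'$
by a set made of $m'_p$ traces $a_p$ for each $p$, in distinct columns. The
coefficient of $o_{m'}$ in $\prod_po_p^{m_p}$ counts the ordered partitions of this
set into $\|m\|$ pieces whose classes are prescribed cells. A set whose class is a
cell lies within a single column. Therefore
\begin{equation}\label{eq.triangular}
 \prod_po_p^{m_p}=m!\,o_m+\sum_{\|m'\|<\|m\|}c_{m,m'}\,o_{m'} .
\end{equation}
The same description gives two more facts.
\begin{enumerate}[(1)]
\item If $c_{m,m'}\neq0$, every cell occurring in $m$ is below a cell occurring in
 $m'$. So if $Y$ is an initial segment and $m\notin\N^Y$, then $m'\notin\N^Y$.
\item If $c_{m_Y,m'}\ne0$, then $m'\notin\N^Y$. Otherwise the pieces, whose classes
 are maximal in $Y$, would all be entire traces, and $\|m'\|=\|m_Y\|$.
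\end{enumerate}
By~\eqref{eq.triangular} and induction on $\|m\|$, the algebra $\mathcal B$ is
generated by the $o_p$ and the $\varepsilon_x$.

\smallskip
\noindent\textbf{Claim.} A $\K$-algebra morphism $\chi$ from $\mathcal B$ to an
algebraic closure of $\K$ which vanishes on all the $\rho_Y$ vanishes on these
generators.

Certainly $\chi(\varepsilon_x)=0$. Suppose that the initial segment $Y$ generated
by $\{p:\chi(o_p)\ne0\}$ is nonempty. By~\eqref{eq.triangular}, fact~(1) and
induction on $\|m\|$, we have $\chi(o_m)=0$ for all $m\notin\N^Y$. Expanding
$\rho_Y$ in the basis of $\mathcal B$ and using Lemma~\ref{lem.rho}, we get
$\chi(\rho_Y)=\chi(o_{m_Y})$. By~\eqref{eq.triangular} and fact~(2),
\[
 m_Y!\,\chi(\rho_Y)=\prod_{p\in Y_{\max}}\chi(o_p)^{\kappa_Y}\ne0 .
\]
This contradiction proves the claim.

\smallskip
By the Nullstellensatz, the quotient of $\mathcal B$ by the ideal generated by the
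$\rho_Y$ is finite dimensional. The $\rho_Y$ are homogeneous of positive degree, so
by the graded Nakayama lemma $\mathcal B$ is a finite module over the Noetherian
algebra which they generate. So is its submodule $\alg(M)$, which is therefore a
finitely generated algebra.
\end{proof}

\begin{remark}
The criterion of~\cite{PT2} is recovered as follows. If $R$ has a finite
monomorphic decomposition, then (BP) and (FK) hold, and $\dim R$ is the number of
infinite parts of the minimal decomposition~\cite[Theorem~1.7]{PT1}. If this
decomposition is hereditary minimal, $\dim H$ is the number of parts meeting $H$ in
an infinite set, and (SD) holds. If not, the union of some two infinite parts has
dimension $1$. Adding a finite set which distinguishes them gives dimension $2$,
and (SD) fails.
\end{remark}

\subsection{Finite generation for graphs}

Let $W$ be the disjoint union of a countably infinite star and a countably infinite
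independent set. This is the basic example of~\cite{PT2} whose age algebra is not
finitely generated. Among graphs with polynomial growth, it is essentially the
only obstruction.

\begin{theorem}\label{thm.graphs}
A graph satisfies \textup{(FG)} if and only if it satisfies \textup{(BP)} and has
no induced subgraph isomorphic to $W$ or to its complement.
\end{theorem}
\begin{proof}
Removing the center of the star lowers the dimension of $W$ from $2$ to $1$, and
likewise for the complement. So the conditions are necessary.

Conversely, take an infinite graph satisfying them. Its signature is bounded, so
its kernel is finite, as recalled in the proof of Corollary~\ref{cor.classes}. Let
$M$ be a frame of it. The kernel of $M$ is contained in $F$, so it suffices to
check (SD) for $M$.

By (F1), the adjacency $\epsilon(v,v')\in\{0,1\}$ between $(v,i)$ and $(v',j)$ is
the same for all $i\ne j$, and $\epsilon$ is symmetric. The neighbourhood of
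$(v,i)$ in $F$ does not depend on $i$ either. Define the \emph{colour} of $v$, and
of $(v,i)$, as the pair formed by this neighbourhood and the function
$\epsilon(v,\cdot)$. If $v$ and $v'$ have different colours, some vertex is
adjacent to almost all the $(v,i)$ and almost none of the $(v',i)$, or conversely.
Since $W$ and its complement are excluded, we then have
\begin{equation}\label{eq.colours}
 \epsilon(v,v)\ne\epsilon(v',v)\quad\text{or}\quad
 \epsilon(v,v')\ne\epsilon(v',v').
\end{equation}

For $B\subseteq V\times\N$, let $B^*$ be the coloured graph on $B$ in which two
vertices are joined when their adjacency in $M$ differs from the one given by
$\epsilon$. Its components lie within columns, and $F'$ and $B^*$ determine the
graph on $F'\cup B$. For a subset $H$ of $M$, let $\mathcal Y_H$ be the finite set
of connected coloured graphs, up to isomorphism, which are induced in infinitely
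many columns of $(H\setminus F)^*$. Adding a point to $H$ does not change
$\mathcal Y_H$, so it is enough to prove that $\dim H=|\mathcal Y_H|$.

Outside a fixed finite set of columns, all the components of $B^*$, for
$B\subseteq H\setminus F$, belong to $\mathcal Y_H$. Hence
$\dim H\le|\mathcal Y_H|$. Conversely, every finite multiset on $\mathcal Y_H$ is
the multiset of components of some such $B^*$. Suppose that all the multiplicities
exceed $4|V|$. By~\eqref{eq.colours}, two vertices of $B$ have the same colour if
and only if their neighbourhoods in $B$ differ in at most $2|V|$ vertices. The type
of $B$ thus determines $B^*$ up to the names of the colours, hence up to a bounded
number of choices. So $\dim H\ge|\mathcal Y_H|$.
\end{proof}

\appendix
\section{Further examples}

\begin{example}[Ordered columns]\label{ex.ordered}
On $\{0,1\}\times\N$, take the relation made of the quadruples
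$((0,i),(1,i),(0,j),(1,j))$ with $i<j$. The type of an $n$-element set is given by
its number of full columns, the values $0$ and $1$ being identified. So this is a
frame, with $\varphi(n)=\lfloor n/2\rfloor$ for $n\ge2$. Exchanging two columns is
not an automorphism. Points of distinct columns never lie in a common monomorphic
part, so the results of~\cite{PT1,PT2} on finite decompositions do not apply. The
cells are $q<p$, as in Example~\ref{ex.apart}, but now $\dim M_{\down q}=1$ and
$\dim M_{\down p}=2$. The age algebra is finitely generated.
\end{example}

\begin{example}[The denominator]
With a finite monomorphic decomposition and $\dim R=k$, the generating series of
the profile admits the denominator $(1-Z)\cdots(1-Z^k)$~\cite{PT1}. This does not
extend to the general case. The hypergraph made of infinitely many disjoint
triples has dimension $2$, and its series is $1/((1-Z)(1-Z^3))$.
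\end{example}

\begin{example}[The kernel]
This is an instance of a construction of Pouzet~\cite[\S2.2.2]{Survey}. On $\N$,
take for each $j\ge0$ the $2^j$-ary relation formed by the enumerations of
$\{0,\dots,2^j-1\}$. The kernel is $\N$, and $\varphi(n)=\lfloor\log_2n\rfloor+2$
for $n\ge1$. Every infinite subset has dimension $1$, so (BP) and (SD) hold,
whereas (QP) and (FG) fail. Condition (FK) can thus be removed neither from
Theorem~\ref{thm.A} nor from Theorem~\ref{thm.B}.
\end{example}

\end{document}
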